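# A (1 + 2/e + ε)-approximation for Ordered TSP and Multi-Path TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed ε > 0 we give a deterministic polynomial-time (1 + 2/e + ε)-approximation for Ordered TSP, where 1 + 2/e < 1.7358. This improves the ratio 3/2 + 1/e ≈ 1.868 of Armbruster, Mnich and Nägele and the later ratio 1.7910 of Alimi and Ruderer. The same guarantee holds for Multi-Path TSP, where the best ratio was 1.8833. For Multi-Depot TSP we obtain 1 + ln 2 + ε. The main idea is that an optimal solution splits, at almost no extra cost, into pieces that never come close to themselves. A dynamic program can compete with such pieces.

## 1. Introduction

Let $(V,c)$ be a metric on $n$ points with rational distances. Distinct points may be at distance zero. A *walk* is a vertex sequence $P=(u_0,\dots,u_m)$ with $m\ge1$, and its cost is $c(P)=\sum_j c(u_{j-1},u_j)$. We write $P[p,q]=(u_p,\dots,u_q)$. A walk *hits* a set if it contains a vertex of that set.

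- In **Ordered TSP** we are given distinct vertices $d_1,\dots,d_k$. We seek a cheapest Hamiltonian cycle that visits them in this order.
- In **Multi-Path TSP** we are given pairs $(s_i,t_i)$, $i=1,\dots,k$, whose endpoints may coincide. We seek $s_i$–$t_i$ walks of minimum total cost that together visit $V$.
- **Multi-Depot TSP** is the case $s_i=t_i$ for all $i$.

In all three problems, $k$ is part of the input.

### Previous results

Armbruster, Mnich and Nägele [AMN] and Böhm, Friggstad, Mömke and Spoerhase [BFMS] obtained the ratio $3/2+1/e$ for Ordered TSP. The latter paper also gave $1+2e^{-1/2}$ for Multi-Path TSP. Alimi, Dahlmeier, Mömke, Pabst and Vargas Koch [ADMPV] obtained $1.791$ for Ordered TSP in graphic metrics. The best previous ratios in general metrics are due to Alimi and Ruderer [AR] and to Zhao, Liu and Xiao [ZLX].

| Problem | Best previous ratio | This paper (plus ε) |
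|---|---|---|
| Ordered TSP | $1+\frac{e}{2(e-1)}\approx1.7910$ [AR] | $1+2/e\approx1.7358$ |
| Multi-Path TSP | $\frac{5e-2}{3e-2}\approx1.8833$ [AR] | $1+2/e\approx1.7358$ |
| Multi-Depot TSP | $1+1/\sqrt2\approx1.7071$ [ZLX] | $1+\ln2\approx1.6931$ |

### New results

**Theorem 1.** For every fixed $\varepsilon>0$, there are deterministic polynomial-time algorithms with ratio $1+2/e+\varepsilon$ for Ordered TSP and Multi-Path TSP, and with ratio $1+\ln2+\varepsilon$ for Multi-Depot TSP.

Theorem 1 follows from a finer bound. For a Multi-Path TSP instance, let $D$ be the set of all endpoints, called *terminals*. Let $\Delta=\sum_i c(s_i,t_i)$, and let $F_0$ be the minimum cost of an edge set connecting every vertex to some terminal. Every feasible solution is such an edge set, so $F_0\le \mathrm{OPT}$.

**Theorem 2.** Fix $\varepsilon>0$ and a rational $\tau\in(0,1]$. In deterministic polynomial time one can compute a Multi-Path TSP solution of cost at most
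$$(\tau+\varepsilon)\,\mathrm{OPT}+(1-\tau)\Delta+2e^{-\tau}F_0 .$$

Section 5 also improves the second theorem of [AMN]. For precedence constraints consisting of a fixed number $\ell$ of disjoint chains, the ratio $\ell+\frac12+e^{-\ell}$ becomes $\ell+2e^{-\ell}+\varepsilon$.

Our guarantees are relative to OPT. Unlike those of [AMN, AR], they do not bound the integrality gap of an LP. The exponent of the running time depends on $\varepsilon$ and is very large.

### Method and credit

Earlier algorithms for Ordered TSP sample trees from an LP solution. The branches of these trees then need parity correction. We use only $s_i$–$t_i$ walks and closed walks, which need none. The proof has three steps.

1. We split an optimal solution into *straight* pieces, in which every subwalk is at most a constant factor longer than the distance between its ends (Section 2).
2. A dynamic program finds a walk that is almost as profitable as any given piece (Section 3).
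3. A greedy process uses this program to reduce the cost of a connecting forest, which is doubled at the end (Section 4).

The decomposition and the search lemma are the new ingredients. The following ideas come from earlier work.

- Sampling one object per pair and reconnecting the missed vertices is from [AMN, BFMS]. Analysing the reconnection through threshold components follows [AR].
- Buying components to reduce a spanning-tree potential is Zelikovsky's relative greedy method [Z]. Our decomposition plays the role that the Borchers–Du theorem [BD] plays for Steiner trees.
- The outer process is continuous greedy [CCPV] with Feldman's time-dependent weighting [F].
- Dynamic programming over cuts with few crossings follows ideas of Blum et al. [BCKLMM], Traub and Vygen [TV], and Traub, Vygen and Zenklusen [TVZ].

The proofs below are self-contained.

## 2. Splitting a solution into straight pieces

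Fix an integer $\kappa\ge2$. A walk $P=(u_0,\dots,u_m)$ is *straight* if
$$c(P[p,q])\le\kappa\,c(u_p,u_q)\qquad\text{for all }p<q .$$
This is the discrete form of the chord–arc condition for curves.

Fix a linear order on $V$. The *mark* $v_S$ of a nonempty set $S\subseteq V$ is its first vertex in this order.

A *pattern* is a straight walk $P=(u_0,\dots,u_m)$ together with a distinguished vertex $z$ of $P$ and radii $\rho_0,\dots,\rho_m\ge0$. Put $\rho(P)=\sum_j\rho_j$. The pattern *serves* a nonempty set $S$ if $u_0\notin S$ and at least one of the following holds:

- $z\in S$;
- there is an index $j$ with $u_j\in S$ and $c(u_j,v_S)\le\rho_j$.

Marks will keep the dynamic program from counting a set twice. The radii bound the distance between the mark of a set and the place where the pattern hits it.

**Lemma 3.** Let $\mathcal O$ be a collection of walks with endpoints in $D$. Suppose their interior positions contain every non-terminal exactly once and contain no terminal. Then there is a collection $\mathcal P$ of patterns with the following properties.

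It consists of one *trunk* for each walk of $\mathcal O$, with the same endpoints as that walk, and further patterns called *loops*. Put $\bar c(P)=c(P)$ for a trunk and $\bar c(P)=c(P)+c(u_m,u_0)$ for a loop $(u_0,\dots,u_m)$. Then:

- (a) $\sum_{P\in\mathcal P}\bar c(P)\le\frac{\kappa+1}{\kappa-1}\,c(\mathcal O)$;
- (b) $\sum_{P\in\mathcal P}\rho(P)\le\sum_{P\in\mathcal P}c(P)$;
- (c) every nonempty $S\subseteq V\setminus D$ is served by some $P\in\mathcal P$.

**Proof.** *The walks.* Process each walk of $\mathcal O$ as follows. While the current walk $O=(u_0,\dots,u_m)$ is not straight, choose a violating pair $p<q$ with $q-p$ minimum. Then $q-p\ge2$. Create the loop $P=(u_p,\dots,u_{q-1})$, which is straight by minimality. Delete $u_{p+1},\dots,u_{q-1}$ from $O$, and say that $P$ *owns* these vertices. When $O$ is straight, it becomes a trunk and owns its interior vertices.

In one step, put $L=c(O[p,q])$ and $\delta=c(u_p,u_q)<L/\kappa$. The cost of $O$ decreases by $L-\delta$. By the triangle inequality,
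$$\bar c(P)\le L+\delta\le\frac{\kappa+1}{\kappa-1}(L-\delta).$$
Summing over all steps and adding the trunks proves (a).

*The radii.* Call the first vertex of a piece (a trunk or a loop) its *root*. Every non-terminal is owned by exactly one piece. The root of a piece is either a terminal or is owned by a piece created later. We can therefore define, recursively in the order of creation,
$$H(u)=\max_{P\text{ a loop with root }u}H(P)\quad(u\notin D),\qquad H(P)=c(P)+\max_{u\text{ owned by }P}H(u).$$
An empty maximum is $0$.

Let the distinguished vertex $z$ of $P$ be an owned vertex maximizing $H$. If $P$ owns no vertex, let $z$ be its root. Give every other owned vertex $u$ the radius $H(u)$, and give all remaining positions radius $0$.

Each loop has only one root, so $\sum_{u\notin D}H(u)\le\sum_PH(P)$. Hence
$$\sum_P\rho(P)=\sum_{u\notin D}H(u)-\sum_P\bigl(H(P)-c(P)\bigr)\le\sum_Pc(P),$$
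which is (b).

*Serving a set.* Let $\emptyset\ne S\subseteq V\setminus D$. Start at $v_S$ and repeatedly move to the root of the piece that owns the current vertex. This sequence ends at a terminal.

Every non-terminal $u$ in the sequence satisfies $c(v_S,u)\le H(u)$. This is clear for $u=v_S$. If we move from $u'$ to a non-terminal $u$ through the piece $P$, then $P$ is a loop, and by induction
$$c(v_S,u)\le H(u')+c(P)\le H(P)\le H(u).$$

Let $u$ be the last vertex before the sequence first leaves $S$, and let $P$ own $u$. Then $u\in S$ and the root of $P$ is outside $S$. Either $u$ is the distinguished vertex of $P$, or its radius is $H(u)\ge c(u,v_S)$. So $P$ serves $S$. ∎

## 3. Searching for a profitable walk

Let $\mathcal S$ be an explicitly given family of nonempty subsets of $V$ with rational weights $y_S\ge0$. Call the weights *admissible* if
$$\sum_{S:\ v\in S,\ u\notin S}y_S\le2c(u,v)\qquad\text{for all }u,v\in V. \tag{1}$$
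For a walk $W$ starting at $a$, let $g_y(W)$ be the total weight of the sets that $W$ hits and that do not contain $a$. For a pattern $P$, let $y(P)$ be the total weight of the sets that $P$ serves.

**Lemma 4 (search lemma).** Fix $\kappa$ and $\eta>0$. Given admissible weights and $a,b\in V$, one can compute in polynomial time an $a$–$b$ walk $W$ such that every pattern $P$ from $a$ to $b$ satisfies
$$g_y(W)-c(W)\ \ge\ y(P)-c(P)-\eta\bigl(c(P)+\rho(P)\bigr). \tag{2}$$

The rest of this section proves the lemma.

For each $z\in V$ we compute an $a$–$b$ walk through $z$, and we return the one maximizing $g_y(W)-c(W)$. So fix $z$, and consider only patterns with distinguished vertex $z$. Sets containing $a$ contribute to neither side of (2). Sets containing $z$ but not $a$ contribute equally to both sides. We delete both kinds of sets, which preserves (1).

Choose positive integer constants $K$ and $\beta$ with
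$$\Bigl(1-\frac1{8\kappa}\Bigr)^K\le\frac\eta8,\qquad \beta\ge\frac{64\kappa}{\eta}.$$
Put $M_\nu=3(3\beta+1)^\nu$ for $0\le\nu\le K$, and put $M=3M_K$.

### 3.1 The dynamic program

An *annulus* is a set of the form
$$\{v\in V:\ s<\min_{u\in I}c(v,u)\le t\},$$
where $I\subseteq V$, $1\le|I|\le M$, and $s,t\in\mathbb R\cup\{\pm\infty\}$. Each $I$ yields $O(n^2)$ distinct annuli. Let $\mathcal X$ be the family of intersections of at most $K$ annuli. It contains $V$ and $\emptyset$, and it can be listed in polynomial time.

A *request* is a multiset $\Sigma$ of at most $M$ ordered vertex pairs. Pairs $(u,u)$ are allowed and are called *trivial*. Let $c(\Sigma)$ be the sum of the distances of the pairs, and let $V(\Sigma)$ be the set of their endpoints. To *subdivide* a pair $(u,v)$ means to replace it by $(u,x)$ and $(x,v)$ for some $x\in V$. Taking $x\in\{u,v\}$ adds a trivial pair at an endpoint.

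For $X,U\subseteq V$, let $y(X,U)$ be the total weight of the sets $S$ with $v_S\in X$ and $S\cap U\ne\emptyset$.

We compute numbers $A(X,\Sigma)$ for all $X\in\mathcal X$ and all requests $\Sigma$. They satisfy the following inequalities whenever all entries involved exist:

- **(R1)** $A(X,\Sigma)\ge y(X,V(\Sigma))-c(\Sigma)$.
- **(R2)** $A(X,\Sigma)\ge A(X,\Sigma')$ if $\Sigma'$ arises from $\Sigma$ by subdividing a pair.
- **(R3)** $A(X,\Sigma_1\uplus\Sigma_2)\ge A(X,\Sigma_1)-c(\Sigma_2)$.
- **(R4)** $A(X_1\cup X_2,\Sigma_1\uplus\Sigma_2)\ge A(X_1,\Sigma_1)+A(X_2,\Sigma_2)$ if $X_1\cap X_2=\emptyset$.

Set $A(\emptyset,\Sigma)=-c(\Sigma)$. These entries satisfy all four rules, by the triangle inequality. With this choice, (R4) with an empty $X_i$ is the same as (R3).

Process the nonempty $X\in\mathcal X$ in order of increasing size. For each $\Sigma$, start with the largest right-hand side of (R1) and of (R4) with both $X_i$ nonempty. Then close these values under (R2) and (R3). For fixed $X$, this is a longest-path computation with nonpositive arc weights in a digraph on the polynomially many requests. The table is thus computed in polynomial time.

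Every entry is *realized* in the following sense. There are walks, one joining each pair of $\Sigma$, whose total cost $\gamma$ and joint vertex set $U$ satisfy
$$y(X,U)-\gamma\ge A(X,\Sigma).$$
For (R1), use direct edges. For (R2), concatenate two walks. For (R3), add direct edges. For (R4), take the union of the two realizations. No set is counted twice there, because its mark lies in at most one of $X_1,X_2$.

Tracing back an entry involves fewer than $n$ splits into two nonempty sets, with simple paths of the request digraph between them. So a realization is found in polynomial time.

The algorithm returns the concatenation of the two walks realizing $A(V,\Sigma_0)$, where $\Sigma_0=\{(a,z),(z,b)\}$. It remains to bound this entry from below.

### 3.2 Configurations

Fix a pattern $P=(u_0,\dots,u_m)$ from $a$ to $b$ with distinguished vertex $z$. Call the remaining sets of $\mathcal S$ that it serves *targets*. For each target $S$, fix an index $o(S)$ with
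$$u_{o(S)}\in S,\qquad c(u_{o(S)},v_S)\le\rho_{o(S)}.$$
For $0<j<m$ put $\omega_j=c(u_{j-1},u_j)+c(u_j,u_{j+1})$. We write $\omega(Y)$ and $\rho(Y)$ for sums over an index set $Y$.

A *configuration of level* $\nu\le K$ is a triple $(X,Y,E)$. Here $X$ is an intersection of at most $\nu$ annuli. The index sets $Y\subseteq\{1,\dots,m-1\}$ and $E\subseteq\{0,\dots,m\}$ are disjoint, with $1\le|E|\le M_\nu$. We require:

- **(C1)** if $j\in Y$, then $j-1,j+1\in Y\cup E$;
- **(C2)** if $S$ is a target with $v_S\in X$, then $o(S)\in Y\cup E$.

Informally, $E$ holds the positions already guessed and $Y$ holds those still hidden.

A *run* is a maximal nonempty interval $\{p+1,\dots,q-1\}\subseteq Y$. By (C1), $p,q\in E$, so there are at most $|E|$ runs. Let $\Sigma(Y,E)$ consist of the pair $(u_p,u_q)$ for each run and the trivial pair $(u_i,u_i)$ for each $i\in E$.

Let $\operatorname{len}(Y)$ be the total cost of the steps $(j,j+1)$ of $P$ with $j\in Y$ or $j+1\in Y$. Define
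$$\operatorname{loss}(X,Y,E)=\sum_{S\text{ target},\ v_S\in X}y_S-\operatorname{len}(Y)-A(X,\Sigma(Y,E)).$$

**Claim A.** Every configuration satisfies $\operatorname{loss}(X,Y,E)\le2\omega(Y)$.

*Proof.* We have $c(\Sigma(Y,E))\le\operatorname{len}(Y)$. By (R1), the loss is therefore at most the weight of the targets that have their mark in $X$ and contain no $u_i$ with $i\in E$.

For such a target $S$, (C2) puts $o(S)$ in a run $\{p+1,\dots,q-1\}$. Since $u_p\notin S$ and $u_{o(S)}\in S$, some $j$ in this run has $u_{j-1}\notin S$ and $u_j\in S$. By (1), these targets have total weight at most $\sum_{j\in Y}2c(u_{j-1},u_j)\le2\omega(Y)$. ∎

**Claim B.** Let $(X,Y,E)$, $(X_1,Y_1,E_1)$ and $(X_2,Y_2,E_2)$ be configurations. Suppose that
$$X=X_1\sqcup X_2,\quad Y=Y_0\sqcup Y_1\sqcup Y_2,\quad E_1,E_2\subseteq E\cup Y_0,\quad 3|E\cup Y_0|\le M .$$
Then $\operatorname{loss}(X,Y,E)\le\operatorname{loss}(X_1,Y_1,E_1)+\operatorname{loss}(X_2,Y_2,E_2)$.

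*Proof.* No index of $Y_1$ is adjacent to an index of $Y_2$, by (C1) and because $E_1\cap Y_2=\emptyset$. So every run of $Y_1\cup Y_2$ is a run of $Y_1$ or a run of $Y_2$.

Start from $\Sigma(Y,E)$ and subdivide the pairs of the runs at all positions in $Y_0$. Then subdivide further until there are two trivial pairs for each index in $E\cup Y_0$. At all times there are at most $3|E\cup Y_0|\le M$ pairs.

The resulting request contains $\Sigma(Y_1,E_1)\uplus\Sigma(Y_2,E_2)$. Its other pairs are trivial pairs and the single steps that touch $Y$ but not $Y_1\cup Y_2$. These other pairs cost exactly $\operatorname{len}(Y)-\operatorname{len}(Y_1)-\operatorname{len}(Y_2)$. Applying (R2), then (R3), then (R4) proves the claim. ∎

### 3.3 One level reveals a constant fraction

**Claim C.** Let $(X,Y,E)$ have level $\nu<K$. Then there are configurations $(X_i,Y_i,E_i)$ of level $\nu+1$, with pairwise disjoint sets $Y_i\subseteq Y$, such that
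$$\operatorname{loss}(X,Y,E)\le\sum_i\operatorname{loss}(X_i,Y_i,E_i) \tag{3}$$
and
$$\sum_i\omega(Y_i)\le\Bigl(1-\frac1{8\kappa}\Bigr)\omega(Y)+\frac{\omega(Y)+\rho(Y)}\beta . \tag{4}$$

*Proof.* Put $\varphi(v)=\min_{i\in E}c(v,u_i)$. Then $|\varphi(u)-\varphi(v)|\le c(u,v)$ for all $u,v$. For $j\in Y$ and $t\in\mathbb R\cup\{\pm\infty\}$, define
$$J_j=[\varphi(u_j)-\omega_j-\rho_j,\ \varphi(u_j)+\omega_j+\rho_j],\qquad \Gamma(t)=\{j\in Y:t\in J_j\}.$$
Call $t$ *light* if $|\Gamma(t)|\le\beta M_\nu$. In particular, $\pm\infty$ are light. The intervals $J_j$ have total length $2(\omega(Y)+\rho(Y))$. So the Lebesgue measure $\mu$ of the non-light values satisfies
$$\mu\le\frac{2(\omega(Y)+\rho(Y))}{\beta M_\nu}. \tag{5}$$

*Slabs are configurations.* For light values $s<t$, define
$$X_{st}=\{v\in X:s<\varphi(v)\le t\},\quad Y_{st}=\{j\in Y:J_j\subset(s,t)\},\quad E_{st}=E\cup\Gamma(s)\cup\Gamma(t).$$
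Since $J_j$ is an interval,
$$\text{if }j\in Y\text{ and }J_j\text{ meets }[s,t],\text{ then }j\in Y_{st}\cup E_{st}. \tag{6}$$

We check that $(X_{st},Y_{st},E_{st})$ is a configuration of level $\nu+1$. Disjointness, the size bound and the condition on $X_{st}$ are immediate.

- For (C1), let $j\in Y_{st}$ and $j'=j\pm1$. If $j'\notin E$, then $j'\in Y$, and $J_{j'}$ contains $\varphi(u_j)\in(s,t)$. So (6) applies.
- For (C2), let $S$ be a target with $v_S\in X_{st}$. If $o(S)\notin E$, then $o(S)\in Y$, and $J_{o(S)}$ contains $\varphi(v_S)\in(s,t]$. Again (6) applies.

*Splitting slabs.* Let $s<r<t$ be light, and put $Y_0=Y_{st}\cap\Gamma(r)$. Then
$$X_{st}=X_{sr}\sqcup X_{rt},\qquad Y_{st}=Y_0\sqcup Y_{sr}\sqcup Y_{rt}.$$
By (6), $\Gamma(r)\subseteq E_{st}\cup Y_0$, so $E_{sr},E_{rt}\subseteq E_{st}\cup Y_0$. Also $|E_{st}\cup Y_0|\le(3\beta+1)M_\nu\le M/3$. By Claim B, the loss of the slab $(s,t)$ is at most the sum of the losses of the slabs $(s,r)$ and $(r,t)$.

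Call $j\in Y$ *revealed* if $J_j$ contains a light value, and choose one such value for each revealed $j$. The slab $(-\infty,\infty)$ is $(X,Y,E)$. Split it successively at all chosen values. The final slabs satisfy (3). Their hidden index sets are pairwise disjoint and contain no revealed index.

*The revealed weight.* Consider a run $\{p+1,\dots,q-1\}$ and put $L=c(P[p,q])$. For $j$ in the run, let
$$I_j=[\varphi(u_j)-\omega_j,\ \varphi(u_j)+\omega_j]\subseteq J_j .$$
Consecutive intervals $I_j$ intersect, and $I_{p+1}$ contains $\varphi(u_p)=0$.

Take a step of $P[p,q]$ that contains the midpoint of $P[p,q]$ by length. At least one end $j$ of this step belongs to the run. Both $c(P[p,j])$ and $c(P[j,q])$ are at least $L/2-\omega_j$. Every $i\in E$ has $i\le p$ or $i\ge q$. Straightness therefore gives $\kappa\varphi(u_j)\ge L/2-\omega_j$, and hence
$$\varphi(u_j)+\omega_j\ge\frac L{2\kappa}.$$

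It follows that the intervals $I_j$ of the run cover $[0,L/(2\kappa)]$. Each light value in this range lies in some $I_j$, and that $j$ is revealed. Thus
$$\sum_{j\text{ in the run, revealed}}2\omega_j\ \ge\ \frac L{2\kappa}-\mu .$$
The run has $\omega$-weight at most $2L$, and there are at most $M_\nu$ runs. So the revealed indices have total $\omega$-weight at least $\omega(Y)/(8\kappa)-M_\nu\mu/2$. Together with (5), this proves (4). ∎

### 3.4 Proof of Lemma 4

Let $z=u_{j^*}$, and put $E=\{0,j^*,m\}$ and $Y=\{0,\dots,m\}\setminus E$. Then $(V,Y,E)$ is a configuration of level $0$. Apply Claim C recursively down to level $K$.

Let $\Omega_\nu$ be the total $\omega$-weight of the hidden indices at level $\nu$, and let $G=2c(P)+\rho(P)$. The hidden sets within one level are pairwise disjoint, so
$$\Omega_0\le G,\qquad \Omega_{\nu+1}\le\Bigl(1-\frac1{8\kappa}\Bigr)\Omega_\nu+\frac G\beta .$$
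Consequently,
$$\Omega_K\le\Bigl(\bigl(1-\tfrac1{8\kappa}\bigr)^K+\tfrac{8\kappa}\beta\Bigr)G\le\frac{\eta G}4 .$$
By (3) and Claim A,
$$\operatorname{loss}(V,Y,E)\le2\Omega_K\le\eta\bigl(c(P)+\rho(P)\bigr).$$

Finally, start from $\Sigma_0$ and add the trivial pairs for $E$ by (R2). Each of the two original pairs corresponds to a run, is a single step of $P$, or is trivial. Remove those that do not correspond to a run by (R3), at total cost $c(P)-\operatorname{len}(Y)$. This gives
$$A(V,\Sigma_0)\ge A(V,\Sigma(Y,E))-c(P)+\operatorname{len}(Y)=y(P)-c(P)-\operatorname{loss}(V,Y,E).$$
The returned walk realizes $A(V,\Sigma_0)$, so it satisfies (2). ∎

## 4. The algorithm: proof of Theorem 2

Choose constants $\kappa$ and $\eta$ with
$$\frac{\kappa+1}{\kappa-1}(1+2\eta)\le1+\frac\varepsilon2 .$$
Choose an integer $N\ge\max\{2,4/\varepsilon\}$ such that $R=\tau N$ is an integer. Put
$$\theta=1-\frac1N,\qquad \lambda_r=2\Bigl(1+\frac1N\Bigr)^{r-1-R}\quad(r=1,\dots,R+1).$$
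Thus $\lambda_r\le\lambda_{R+1}=2$.

### 4.1 The potential

For an edge multiset $Z$ and $t\ge0$, let $\mathcal U_t(Z)$ be the family of terminal-free components of the graph
$$\bigl(V,\ Z\cup\{uv:c(u,v)\le t\}\bigr).$$
Let $f(Z)$ be the minimum cost of an edge set $F$ such that $Z\cup F$ connects every vertex to a terminal. Contract $Z$, identify all terminals, and run Kruskal's algorithm. The resulting tree has exactly $|\mathcal U_t(Z)|$ edges of cost greater than $t$. Hence
$$f(Z)=\int_0^\infty|\mathcal U_t(Z)|\,dt. \tag{7}$$

The algorithm maintains a multiset $Z$ that is a union of closed walks. For each pair $i$, it also maintains a list of $s_i$–$t_i$ walks, with repetitions allowed. Initially $Z$ and all lists are empty. Let $h(S)$ be the total number of list entries that hit $S$. Define
$$w_S=\theta^{h(S)}\int_0^\infty\mathbf 1[S\in\mathcal U_t(Z)]\,dt,\qquad \Phi=\sum_Sw_S,\qquad C=c(Z)+\frac1N\sum_{W\text{ listed}}c(W).$$
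Initially $C=0$ and $\Phi=F_0$.

The sets occurring in the families $\mathcal U_t(Z)$ form a laminar family of at most $2n$ nonempty subsets of $V\setminus D$. Kruskal's algorithm finds them and their weights.

For each $t$, at most one member of $\mathcal U_t(Z)$ contains a given vertex $v$. If $t\ge c(u,v)$, that member also contains $u$. Hence $\sum_{S:\,v\in S,\,u\notin S}w_S\le c(u,v)$, and the weights $\lambda_rw$ are always admissible.

**Lemma 5.**

- (i) Appending an $s_i$–$t_i$ walk $W$ to list $i$ decreases $\Phi$ by exactly $g_w(W)/N$.
- (ii) Adding an $a$–$b$ walk $W$ and the closing edge $ba$ to $Z$ decreases $\Phi$ by at least $g_w(W)$.

**Proof.** (i) No weighted set contains the terminal $s_i$. Each set hit by $W$ has its weight multiplied by $1-1/N$.

(ii) Fix $t$. Give a component $S$ the value $\theta^{h(S)}$ if it is terminal-free, and the value $0$ otherwise. The new edges merge all components hit by $W$ and leave the others unchanged. Since $h$ is monotone, the merged component has value at most that of the old component of $a$. So the total value drops by at least the sum of the values of the other components hit by $W$. Integrate over $t$. ∎

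### 4.2 The greedy process

For $r=1,\dots,R$, perform the following two steps. Every call of Lemma 4 uses $y=\lambda_rw$ with the current weights $w$.

1. **Buy closed walks.** Apply Lemma 4 to every $(a,b)\in V^2$. If some returned walk has $g_y(W)>c(W)+c(b,a)$, add one such walk and its closing edge to $Z$, and repeat this step.
2. **Extend the lists.** For $i=1,\dots,k$ in turn, apply Lemma 4 to $(s_i,t_i)$ and append the returned walk to list $i$.

A walk bought in Step 1 hits a weighted set that does not contain $a$. That set is a union of components of $(V,Z)$, so the purchase merges at least two components of $(V,Z)$. There are thus at most $n-1$ purchases in total. Since $h(S)\le kN$, all weights have polynomial encoding length. The process runs in polynomial time.

**Lemma 6.** At the end of the process, $C+2\Phi\le(\tau+\varepsilon)\mathrm{OPT}+2e^{-\tau}F_0$.

**Proof.** Shortcut an optimal solution so that Lemma 3 applies, and let $\mathcal P$ be the resulting collection of patterns. Put
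$$B(P)=\bar c(P)+\eta\bigl(c(P)+\rho(P)\bigr),\qquad B=\sum_{P\in\mathcal P}B(P).$$
By Lemma 3(a) and (b), $B\le(1+\varepsilon/2)\mathrm{OPT}$.

Let $C_r$ and $\Phi_r$ be the values after round $r$. Fix a round $r$, and let $y^*$ be the vector $\lambda_rw$ at its end. Step 2 leaves $Z$ unchanged and only decreases weights. So $y\ge y^*$ in the final pass of Step 1 and in every call of Step 2.

Let $P$ be a loop from $a$ to $b$. In the final pass of Step 1, the walk returned for $(a,b)$ has $g_y(W)-c(W)\le c(b,a)$. By (2), $y(P)\le B(P)$, and therefore
$$0\le B(P)-y^*(P). \tag{8}$$

Let $P_i$ be the trunk of pair $i$. By Lemma 5(i), appending the walk $W$ to list $i$ changes $C+\lambda_r\Phi$ by $(c(W)-g_y(W))/N$. By (2), this is at most
$$\frac{B(P_i)-y^*(P_i)}N. \tag{9}$$

By Lemma 5(ii), Step 1 does not increase $C+\lambda_r\Phi$. By Lemma 3(c),
$$\sum_{P\in\mathcal P}y^*(P)\ge\sum_Sy^*_S=\lambda_r\Phi_r. \tag{10}$$
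Sum (9) over the trunks, add $1/N$ times (8) for each loop, and use (10). We obtain
$$C_r+\lambda_r\Phi_r\le C_{r-1}+\lambda_r\Phi_{r-1}+\frac{B-\lambda_r\Phi_r}N .$$
Since $\lambda_{r+1}=(1+1/N)\lambda_r$, this says
$$C_r+\lambda_{r+1}\Phi_r\le C_{r-1}+\lambda_r\Phi_{r-1}+\frac BN .$$
Telescoping gives $C_R+2\Phi_R\le\lambda_1F_0+\tau B$.

Finally, $(1+1/N)^{N+1}\ge e$ implies
$$\lambda_1=2(1+1/N)^{-\tau N}\le2e^{-\tau}(1+1/N)\le2e^{-\tau}+\varepsilon/2 .$$
The lemma follows because $F_0\le\mathrm{OPT}$. ∎

### 4.3 Rounding

Each list has $R$ entries. Independently for each pair $i$, choose a walk $Q_i$. Each entry of list $i$ is chosen with probability $1/N$, and the direct walk $(s_i,t_i)$ is chosen with the remaining probability $1-\tau$. Let $Q$ be the union of the chosen walks. Then
$$\mathbb E[c(Z)+c(Q)]=C+(1-\tau)\Delta .$$

Let $h_i(S)$ count the entries of list $i$ that hit $S$. For a terminal-free set $S$, Bernoulli's inequality gives
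$$\Pr[Q\text{ misses }S]=\prod_i\Bigl(1-\frac{h_i(S)}N\Bigr)\le\prod_i\theta^{h_i(S)}=\theta^{h(S)}. \tag{11}$$
Every $Q_i$ contains a terminal. So $\mathcal U_t(Z\cup Q)$ consists exactly of the members of $\mathcal U_t(Z)$ that $Q$ misses. By (7) and (11), $\mathbb E[f(Z\cup Q)]\le\Phi$. Hence
$$\mathbb E\bigl[c(Z)+c(Q)+2f(Z\cup Q)\bigr]\le C+2\Phi+(1-\tau)\Delta. \tag{12}$$

The product formula in (11) lets us evaluate this expectation exactly, also after some of the $Q_i$ have been fixed. By the method of conditional expectations, we find deterministically a choice whose value is at most the right-hand side of (12).

Let $F$ attain $f(Z\cup Q)$. The multigraph on $V$ formed by $Z$ and two copies of $F$ has only even degrees. Each of its components contains a vertex of some $Q_i$, because $Z\cup Q\cup F$ connects every vertex to a terminal. Splice an Euler tour of each component into such a walk $Q_i$.

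This yields $s_i$–$t_i$ walks that visit all of $V$ and cost $c(Z)+c(Q)+2c(F)$. Theorem 2 now follows from (12) and Lemma 6. ∎

## 5. Consequences

**Proof of Theorem 1.** For Multi-Path TSP, take $\tau=1$ in Theorem 2 and use $F_0\le\mathrm{OPT}$.

For Ordered TSP, use the pairs $(d_i,d_{i+1})$ with $d_{k+1}=d_1$. An optimal ordered tour splits into feasible walks for these pairs. Conversely, given feasible walks, concatenate them. Keep the occurrence of $d_i$ at the start of the $i$-th walk, keep one occurrence of each non-terminal, and shortcut everything else. This gives an ordered Hamiltonian cycle of no greater cost.

For Multi-Depot TSP we have $\Delta=0$, so the ratio is $\tau+2e^{-\tau}+\varepsilon$. Take a rational $\tau$ sufficiently close to $\ln2$ and rescale $\varepsilon$. ∎

**Corollary 7.** Fix $\ell\ge1$ and $\varepsilon>0$. TSP with precedence constraints given by total orders on $\ell$ disjoint nonempty sets $D_1,\dots,D_\ell$ has a deterministic polynomial-time $(\ell+2e^{-\ell}+\varepsilon)$-approximation.

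**Proof.** As in [AMN], guess the chain vertex $d_0$ that an optimal tour visits first. It is the first element of one of the chains. For each $j$, form the group of consecutive pairs of the sequence $d_0,\ D_j\setminus\{d_0\},\ d_0$, with $D_j$ in its given order. Let $D=\bigcup_jD_j$.

Run the algorithm of Section 4 on the pairs of all groups together, with $R=N$ and
$$\lambda_r=2(1+\ell/N)^{r-1-N}.$$

For each group, shortcutting the optimal tour gives walks of total cost at most OPT to which Lemma 3 applies. Let $\mathcal P$ be the disjoint union of the $\ell$ resulting collections. Then $B\le\ell\frac{\kappa+1}{\kappa-1}(1+2\eta)\mathrm{OPT}$.

Every nonempty terminal-free set is now served at least $\ell$ times, so (10) becomes $\sum_Py^*(P)\ge\ell\lambda_r\Phi_r$. The same telescoping and rounding give walks of total cost at most
$$B+2(1+\ell/N)^{-N}F_0 .$$
For suitable constants $\kappa,\eta,N$, this is at most $(\ell+2e^{-\ell}+\varepsilon)\mathrm{OPT}$.

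The walks of each group form a closed walk through $d_0$. Concatenate these closed walks. Keep the first visit to $d_0$, the designated visit to every other chain vertex, and one visit to each non-terminal. Shortcutting the rest gives a feasible tour. ∎
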